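\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath, amssymb}

\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\GR}{\Gamma_{\mathrm{GR}}}

\begin{document}

\title{Saturation of the Loschmidt echo in chaotic billiards:
  exact random-matrix dependence on the perturbation strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  At long times the Loschmidt echo (LE) of a wave packet in a chaotic billiard
  settles on a plateau. The semiclassical value of the plateau does not depend
  on the perturbation, and corrections to it have been available only in
  limiting regimes. In this paper we obtain the whole crossover for systems
  with time-reversal symmetry. Under the usual random-matrix hypotheses the
  plateau is the semiclassical value multiplied by $1+\I(\tau)$, where $\I$ is
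  the inverse participation ratio of an unperturbed eigenstate in the
  perturbed basis, and $\tau$ measures the golden-rule width in units of the
  level spacing. We derive an exact integral formula for $\I(\tau)$, valid for
  every $\tau$, together with the joint density of eigenvector overlaps and
  energy differences. We then expand the formula at weak and at strong
  coupling, in each case beyond the leading term.
\end{abstract}

\maketitle

\section{Introduction}

Peres \cite{peres} proposed to measure the stability of quantum motion by
evolving one initial state under two slightly different Hamiltonians, $H$ and
$\tilde H=H+V$, and comparing the outcomes. The resulting quantity,
\begin{equation}
  M(t)=\left|\langle\phi_0|e^{i\tilde Ht/\hbar}e^{-iHt/\hbar}
  |\phi_0\rangle\right|^2 ,
\label{eq1-01}
\end{equation}
is called the {\it Loschmidt echo} (LE) or {\it fidelity} \cite{review}. In a
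bounded chaotic system it decays until it reaches a plateau $M_\infty$, which
Peres estimated as the inverse of the number of participating levels.

Guti\'errez and Goussev \cite{gg} made this estimate quantitative. For a
Gaussian wave packet of dispersion $\sigma$ and de Broglie wavelength
$\lambda$, moving in a chaotic billiard of area $A$, their semiclassical
calculation gives $M_\infty\approx M_{\mathrm{sc}}$ with
\begin{equation}
  M_{\mathrm{sc}}=\frac{\lambda\sigma}{\sqrt{2\pi}\,A}\, .
\label{eq1-02}
\end{equation}
They noted that the plateau should in general vary with the strength of the
perturbation, and left this dependence as an open problem.

It is known that the plateau involves fourth moments of the overlaps between
the eigenstates of $H$ and $\tilde H$. Its values for vanishing and for very
strong perturbations follow from this observation \cite{prosen,review}. In
between, it has been approximated by perturbation theory \cite{gorin} and by
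golden-rule arguments \cite{weinstein}. The exact random-matrix results
concern other quantities or other models: the second moment of the overlaps
\cite{alhassid,stoeckmann}, the overlap distribution for an infinitesimal
perturbation \cite{poli,sierant}, and a single state coupled to an independent
chaotic background \cite{kohler}. To our knowledge the fourth moment at finite
perturbation strength has not been found for systems with time-reversal
symmetry, to which billiards belong. In this symmetry class the calculation
leads to {\it absolute values} of characteristic polynomials, which are hard
to average even for one matrix \cite{nock}.

In this paper we solve the problem at arbitrary coupling. We derive the exact
joint density of overlaps and energy differences for a random real symmetric
Hamiltonian with a Gaussian perturbation, and obtain from it the plateau as a
function of the perturbation strength. The random-matrix calculation involves
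no approximation, and the limit of large matrices is controlled. Its
application to a billiard rests on the standard hypotheses of quantum chaos,
which we state where they enter. We then prove the determinant average on
which the calculation is based, examine the limits of weak and strong
coupling, and close with a discussion.

\section{Random-matrix approach}
\label{sec-rmt}

Let $|\alpha\rangle$ and $|\tilde\beta\rangle$ be the (real) eigenstates of
$H$ and $\tilde H$, and let $c_\alpha$ and $\tilde c_\beta$ be the
coefficients of $|\phi_0\rangle$ in the two bases. We define $M_\infty$ as the
infinite-time average of $M(t)$. For generic spectra the differences
$\tilde E_\beta-E_\alpha$ are all distinct, so that \cite{prosen}
\begin{equation}
  M_\infty=\sum_{\alpha,\beta}|c_\alpha|^2|\tilde c_\beta|^2q_{\alpha\beta}\, ,
  \qquad q_{\alpha\beta}=\langle\tilde\beta|\alpha\rangle^2 .
\label{eq2-01}
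\end{equation}
As in Ref.~\cite{gg}, we consider a particle of mass $m$ in the state
$\phi_0(\mathbf r)\propto\exp[i\mathbf p_0\cdot\mathbf r/\hbar-
(\mathbf r-\mathbf r_0)^2/2\sigma^2]$, with
$\lambda=2\pi\hbar/p_0\ll2\pi\sigma$. Its energy distribution is Gaussian, of
standard deviation $\sigma_E=\hbar p_0/(\sqrt2\,m\sigma)$. The mean level
spacing of the billiard is $\Delta=2\pi\hbar^2/mA$.

Our first hypothesis is the random-wave model \cite{berry}. On averaging over
$\mathbf r_0$, the $c_\alpha$ behave as independent complex Gaussian variables
whose variances $P_\alpha$ follow the energy distribution. (The average of
$c_\alpha^2$ is exponentially small in $\sigma^2/\lambda^2$.) Wick's theorem
turns Eq.~(\ref{eq2-01}) into
\begin{equation}
  M_\infty=\sum_\beta\Big(\sum_\alpha q_{\alpha\beta}P_\alpha\Big)^2
  +\sum_\alpha P_\alpha^2\sum_\beta q_{\alpha\beta}^2\, .
\label{eq2-02}
\end{equation}
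The overlaps satisfy $\sum_\alpha q_{\alpha\beta}=1$, and are concentrated at
energy differences of the order of $\Delta$ or of the golden-rule width $\GR$
\cite{alhassid,review}. For $\Delta,\GR\ll\sigma_E$ the variances are constant
on these scales. The first term then reduces to
$\sum_\alpha P_\alpha^2=\Delta/(2\sqrt\pi\sigma_E)=M_{\mathrm{sc}}$, and
\begin{equation}
  M_\infty=\frac{\lambda\sigma}{\sqrt{2\pi}\,A}\,(1+\I)\, ,\qquad
  \I=\Big\langle\sum_\beta q_{\alpha\beta}^2\Big\rangle ,
\label{eq2-03}
\end{equation}
with the average taken over the levels $\alpha$. If the initial state is
instead an eigenstate of $H$, Eq.~(\ref{eq2-01}) shows that the mean plateau
is $\I$ itself.

Our second hypothesis is that $\I$ takes its random-matrix value \cite{bgs}.
We draw $H$ from the Lorentzian ensemble of real symmetric $N\times N$
matrices, with density proportional to $\det(1+H^2)^{-(N+1)/2}$. The matrix
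$S=(1+iH)(1-iH)^{-1}$ then belongs to the circular orthogonal ensemble (COE),
and the local level statistics are those of the Gaussian orthogonal ensemble
(GOE) \cite{hua,brouwer}. At the band center $\Delta=\pi/N$. The perturbation
is an independent GOE matrix,
\begin{equation}
  \langle V_{ij}^2\rangle=(1+\delta_{ij})\frac{\tau}{N^2}\, ,\qquad
  \text{so that}\qquad\tau=\frac{\pi\GR}{2\Delta}\, ,\quad
  \GR=\frac{2\pi\langle V_{12}^2\rangle}{\Delta}\, .
\label{eq2-04}
\end{equation}
We condition $H$ to have a level $E_\alpha=0$, write
$q_\beta=q_{\alpha\beta}$ and $y_\beta=\pi\tilde E_\beta/\Delta$, and compute
\begin{equation}
  J_N[\varphi]=\Big\langle\sum_\beta\varphi(q_\beta,y_\beta)\Big\rangle
\label{eq2-05}
\end{equation}
for a test function $\varphi$. The quantity we need is
$\I(\tau)=\lim_{N\to\infty}J_N[q^2]$. No further assumption is made in this
section or the next.

We begin by collecting the integrals required. Let
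$Z_n=\int dX\det(1+X^2)^{-(n+1)/2}$, where $X$ is real symmetric of size $n$
and $dX=\prod_{i\le j}dX_{ij}$. Let $D(S)=|\det(1-S)|$, and denote by
$\langle\cdot\rangle_n$ the COE average in dimension $n$. The integrals of Hua
and Morris \cite{hua,forrester} give
\begin{equation}
  \frac{Z_{n+1}}{Z_n}=\frac{\pi^{1+n/2}}{2^n\,\Gamma(1+\frac n2)}\, ,\qquad
  \langle D\rangle_n=\frac{2\,\Gamma(\frac{n+3}2)}
  {\sqrt\pi\,\Gamma(1+\frac n2)}\, ,\qquad
  \langle D^2\rangle_n=\frac{(n+2)(n+3)}6\, .
\label{eq2-06}
\end{equation}
In Sec.~\ref{sec-det} we prove that, for arbitrary real symmetric $B_1$ and
$B_2$,
\begin{equation}
  \int dX\,\frac{|\det(X-B_1)\det(X-B_2)|}{\det(1+X^2)^{(n+3)/2}}
  =4^{-n}Z_n\langle D^2\rangle_n\;
  \C\big[\det\big(1+B_1B_2+iz(B_2-B_1)\big)\big]\, .
\label{eq2-07}
\end{equation}
Here $\C$ acts on functions of $z$ according to
\begin{equation}
  \C[f]=\int d\mu\,\frac{f(x_1)f(x_2)}{\sqrt{f(k_1)f(k_2)}}\, ,\qquad
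  d\mu=\frac3{8\pi^2}\,
  \frac{(k_1-k_2)(x_1-x_2)^4}{\prod_{i,j=1}^2(k_i-x_j)^2}
  \prod_{j=1}^2\frac{(1-x_j^2)\,dx_j\,dk_j}{\sqrt{k_j^2-1}}\, ,
\label{eq2-08}
\end{equation}
and $\mu$ is a probability measure on the domain $k_1>1$, $k_2<-1$,
$|x_j|<1$. Every $f$ that occurs below obeys $f(-z)=f(z)^*$ for real $z$, and
$|f(z)|$ does not decrease with $|z|$. The square root is the continuous
branch that is positive at $k_2=-k_1$. Consequently the integrand is bounded
by $|f(1)|$, and a real constant factor in $f$ comes out of $\C$ as its
modulus.

By orthogonal invariance we take $|\alpha\rangle$ to be the basis vector
$\ve_1$. With $n=N-2$ we write
\begin{equation}
  H=0\oplus H'\, ,\qquad
  H'=\begin{pmatrix}a/N&\xi^T\\ \xi&X\end{pmatrix},\qquad
  V=\begin{pmatrix}V_0&w^T\\ w&W\end{pmatrix},
\label{eq2-09}
\end{equation}
where $X$ and $W$ have size $n$, the block $V_0$ has size 2, and $w$ has
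columns $w_1$ and $w_2$. The conditional density of $H'$ is
$\mathcal N^{-1}|\det H'|\det(1+H'^2)^{-(N+1)/2}$, with
$\mathcal N=2^{-n-1}Z_{n+1}\langle D\rangle_{n+1}$.

We count the eigenvectors of $\tilde H$ by the Kac--Rice formula, a device
that has also been applied to correlated non-Hermitian matrices
\cite{fyodorov}:
\begin{equation}
  \sum_\beta\varphi(q_\beta,y_\beta)=\int\frac{dy}N\int d\vv\;
  \varphi(v_1^2,y)\,\delta\big((\tilde H-y/N)\vv\big)\,|\det\tilde H'|\, .
\label{eq2-10}
\end{equation}
Here $\vv$ runs over the unit vectors with $v_1>0$, and $\tilde H'$ is the
restriction of $\tilde H-y/N$ to the orthogonal complement of $\vv$. Under the
average we may set $\vv=c\,\ve_1+s\,\ve_2$, with $c=\cos\theta$,
$s=\sin\theta$ and $q=c^2$. Then $d\vv=\Omega_ns^nd\theta$, where
$\Omega_n=2\pi^{(n+1)/2}/\Gamma(\frac{n+1}2)$. We also put
$\vv'=-s\,\ve_1+c\,\ve_2$.

The last $n$ components of the $\delta$-function fix $\xi$, and their Jacobian
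$s^{-n}$ cancels the factor $s^n$. They thereby fix the vector $\eta$ formed
by the last $n$ components of $\tilde H\vv'$:
\begin{equation}
  \xi=-(cw_1+sw_2)/s\, ,\qquad\eta=c\xi-sw_1+cw_2=-w_1/s\, .
\label{eq2-11}
\end{equation}
The first two components leave one free parameter $b$ in the upper block,
$NV_0=y+b\,\vv'\vv'^T-a\,\ve_2\ve_2^T$. The Gaussian density of this matrix is
$N^3e^{-Q/4\tau}/[2(2\pi\tau)^{3/2}]$, where
\begin{equation}
  Q=N^2\tr V_0^2=2\Big(y+\frac{b-a}2\Big)^2
  +\frac{c^2(b-a)^2+s^2(a+b)^2}2\, .
\label{eq2-12}
\end{equation}
The three determinants reduce, by Schur complements, to
\begin{gather}
  \det H'=\frac aN\det\Big(X-\frac{N\xi\xi^T}a\Big),\qquad
  \det\tilde H'=\frac bN\det\Big(X-B_0-\frac{N\eta\eta^T}b\Big),\nonumber\\
  \det(1+H'^2)=\omega\,|\det(X-R+iY)|^2 ,
\label{eq2-13}
\end{gather}
with $B_0=y/N-W$, $\omega=1+a^2/N^2$, $R=a\,\xi\xi^T/N\omega$ and
$Y=1+\xi\xi^T/\omega$.

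Since $N+1=n+3$, the substitution $X\to R+Y^{1/2}XY^{1/2}$ brings the integral
over $X$ exactly to the form (\ref{eq2-07}). It produces a factor
$(\det Y)^{-(N-1)/2}$, and the two matrices in Eq.~(\ref{eq2-07}) become
\begin{equation}
  B_1=Y^{-1/2}\Big(\frac{N\xi\xi^T}a-R\Big)Y^{-1/2},\qquad
  B_2=Y^{-1/2}\Big(B_0+\frac{N\eta\eta^T}b-R\Big)Y^{-1/2}.
\label{eq2-14}
\end{equation}
By Eq.~(\ref{eq2-06}) the constants combine into
$4^{-n}Z_n\langle D^2\rangle_n\Omega_n/\mathcal N=(N^2-1)/3$. With
$F_N(z)=ab\det[1+B_1B_2+iz(B_2-B_1)]$ we obtain, for every $N$,
\begin{equation}
  J_N[\varphi]=\frac{1-N^{-2}}{6(2\pi\tau)^{3/2}}\int_0^{\pi/2}\!d\theta
  \iiint dy\,da\,db\;\varphi(q,y)\,e^{-Q/4\tau}
  \left\langle\frac{\C[F_N]}{\omega\,(\omega+|\xi|^2)^{(N-1)/2}}
  \right\rangle_{w,W}.
\label{eq2-15}
\end{equation}

We now let $N\to\infty$ at fixed $\theta$, $y$, $a$ and $b$, and put
$T=\tau/s^2$. The following limits hold in probability. By
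Eq.~(\ref{eq2-11}), $N|\xi|^2$ and $N|\eta|^2$ tend to $T$, while
$N\xi\cdot\eta\to cT$. The denominator in Eq.~(\ref{eq2-15}) therefore tends
to $e^{T/2}$. The norms of $B_0$, $R$ and $Y-1$ tend to zero, while
$\tr B_0\to y$ and $\tr B_0^2\to\tau$, so that
$\det(1+izB_0)\to\exp(iyz+\tau z^2/2)$. The matrix in $F_N$ differs from
$1+izB_0$ by a term of bounded rank, which in the limit contributes a
$2\times2$ determinant on the plane spanned by $\xi$ and $\eta$. Thus, locally
uniformly in $z$,
\begin{equation}
  F_N(z)\to F(z)=e^{iyz+\tau z^2/2}
  \left[(a-izT)(b+izT)+qT^2(1-z^2)\right].
\label{eq2-16}
\end{equation}
The integrand of $\C[F_N]$ is bounded by $|F_N(1)|$, and so
$\C[F_N]\to\C[F]$.

To take the limit under the remaining integrals we need a bound. We use
$1+B_1B_2+i(B_2-B_1)=(1-iB_1)(1+iB_2)$ and remove the rank-one terms one at a
time. Since $Y\ge1$, and $\|(1+iB)^{-1}\|\le1$ for real symmetric $B$, we find
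\begin{equation}
  |F_N(1)|\le(|a|+N|\xi|^2)(|b|+N|\eta|^2)(1+|\xi|^2)\,
  e^{\tr B_0^2/2}\, .
\label{eq2-17}
\end{equation}
For $N\ge16$ we have $(1+|\xi|^2)^{(N-3)/2}\ge(1+N|\xi|^2/16)^4$. The
quantities $N|\xi|^2/T$ and $N|\eta|^2/T$ are distributed as $\chi_n^2/N$.
Their moments of any fixed positive or negative order remain bounded as
$N\to\infty$, as do the moments of $\exp(\tr W^2)$. The root mean square of
the quantity averaged in Eq.~(\ref{eq2-15}) is therefore at most a constant
times $(|a|+T)(|b|+T)(1+T)^{-4}e^{y^2/N}$. By Eq.~(\ref{eq2-12}), this is
integrable against $e^{-Q/4\tau}$ on any region $q\ge q_0>0$, uniformly for
large $N$. In particular, the integration over $a+b$ costs only a factor
$\sqrt T$ as $\theta\to0$.

Dominated convergence now gives $J_N[\varphi]\to\iint dq\,dy\,\varphi\rho$ for
every bounded $\varphi$ that vanishes near $q=0$, with
\begin{equation}
  \rho(q,y)=\frac{e^{-T/2}}{12(2\pi\tau)^{3/2}\sqrt{q(1-q)}}
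  \iint da\,db\;e^{-Q/4\tau}\,\C[F]\, ,\qquad T=\frac\tau{1-q}\, .
\label{eq2-18}
\end{equation}
This is the joint density of overlaps and energy differences. The convergence
extends to $\varphi=q^2$: since $\sum_\beta q_\beta=1$, the overlaps below
$q_0$ contribute at most $q_0$ to $J_N[q^2]$, whatever $N$.

The result simplifies in the variables
\begin{equation}
  g_0=\frac{2y+b-a}{2\sqrt\tau}\, ,\qquad g_1=\sqrt\tau\cot\theta\, ,\qquad
  g_2=\frac{s(a+b)}{2\sqrt\tau}\, ,\qquad g_3=\frac{c(b-a)}{2\sqrt\tau}\, .
\label{eq2-19}
\end{equation}
One has $T=\tau+g_1^2$, $Q=2\tau(g_0^2+g_2^2+g_3^2)$ and
$T\,d\theta\,dy\,da\,db=2\tau^2d^4g/sc$. Moreover $F=Te^{\tau/2}f$, where
\begin{gather}
  f(z)=e^{iyz+\tau(z^2-1)/2}
  \left[(\sqrt\tau z-i\nu)^2+g_1^2+g_2^2+g_3^2\right],\nonumber\\
  q=\frac{g_1^2}{\tau+g_1^2}\, ,\qquad\nu=\frac{g_3}{\sqrt q}\, ,\qquad
  y=\sqrt\tau\,(g_0-\nu)\, .
\label{eq2-20}
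\end{gather}
Let $\langle\cdot\rangle_g$ denote the average over four independent standard
normal variables $g_0,\dots,g_3$. Then
\begin{equation}
  J[\varphi]\equiv\iint dq\,dy\,\varphi\rho=\frac13\sqrt{\frac{\pi\tau}2}
  \left\langle\frac{\varphi(q,y)}{\sqrt{q(1-q)}}\,\C[f]\right\rangle_g ,
\label{eq2-21}
\end{equation}
and the choice $\varphi=q^2$ yields
\begin{equation}
  \I(\tau)=\frac13\sqrt{\frac\pi2}
  \left\langle\frac{|g_1|^3}{\tau+g_1^2}
  \int d\mu\,\frac{f(x_1)f(x_2)}{\sqrt{f(k_1)f(k_2)}}\right\rangle_g .
\label{eq2-22}
\end{equation}
This formula is our main result. Inserted in Eq.~(\ref{eq2-03}), it gives the
LE plateau for every $\tau>0$ with no adjustable parameter. It is an average
of an elementary function over a probability measure that does not depend on
$\tau$. The modulus of this function is at most
$|g_1|(2g_1^2+g_2^2+2g_3^2)$, so the average converges absolutely and
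uniformly in $\tau$.

\section{Determinant average}
\label{sec-det}

We now prove Eq.~(\ref{eq2-07}). The strategy is borrowed from harmonic
analysis on infinite-dimensional symmetric spaces \cite{neretin,olshanski}.
The normalized average does not change when the dimension is increased, and it
can therefore be evaluated in the limit in which the spherical functions
factorize.

Put $U_X=(1+iX)(1+X^2)^{-1/2}$. For real symmetric $B$ and $X$,
\begin{equation}
  U_B^{-1}U_X=(1+B^2)^{-1/2}\,[1+BX+i(X-B)]\,(1+X^2)^{-1/2}.
\label{eq3-01}
\end{equation}
Any unitary $U$ satisfies $|\det\operatorname{Im}U|=2^{-n}D(UU^T)$. If $X$ is
Lorentzian then $U_XU_X^T$ is a COE matrix, and the COE is invariant under
$S\to USU^T$. We write $U_{B_1}^{-1}U_{B_2}=O_1e^{i\Phi}O_2$, with $O_1$ and
$O_2$ orthogonal and $\Phi=\operatorname{diag}(\phi_1,\dots,\phi_n)$. After
division by $\prod_{j=1}^2\det(1+B_j^2)^{1/2}$, Eq.~(\ref{eq2-07}) becomes
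\begin{equation}
  C_n(\Phi)\equiv
  \frac{\langle D(S)\,D(e^{i\Phi}Se^{i\Phi})\rangle_n}{\langle D^2\rangle_n}
  =\C\Big[\prod_{j=1}^n(\cos\phi_j+iz\sin\phi_j)\Big]\, .
\label{eq3-02}
\end{equation}

We first show that $C_{n+1}(\Phi,0)=C_n(\Phi)$. Split a COE matrix $S$ of size
$n+1$ into an $n\times n$ block $S_0$, a column $\mathbf b$ and a corner
element $d$. Then $D(S)=|1-d|\,D(S')$, where
$S'=S_0+\mathbf b\mathbf b^T/(1-d)$ is symmetric and unitary \cite{neretin}.
If $U$ acts on the first $n$ coordinates, the map $S\to USU^T$ fixes $d$ and
sends $S'$ to $US'U^T$. Hence $S'$ is a COE matrix independent of $d$, and the
factor $\langle|1-d|^2\rangle$ cancels from $C_{n+1}(\Phi,0)$. We may thus pad
$\Phi$ with zeros and work in any dimension $L\ge n$.

The spherical functions $\chi_\kappa$ of $U(L)/O(L)$ are the zonal Laurent
polynomials, normalized by $\chi_\kappa(1)=1$. They are labelled by integers
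$\kappa_1\ge\dots\ge\kappa_L$ and obey $|\chi_\kappa|\le1$. Since $C_n$ is
even in $\Phi$, Schur orthogonality gives
\begin{equation}
  C_n(\Phi)=\sum_\kappa\Pi_\kappa\,\chi_\kappa(e^{-2i\Phi})\, ,\qquad
  \Pi_\kappa=\dim(2\kappa)\,
  \frac{|\langle D\chi_\kappa\rangle_L|^2}{\langle D^2\rangle_L}\, ,\qquad
  \sum_\kappa\Pi_\kappa=1\, ,
\label{eq3-03}
\end{equation}
where $\dim(2\kappa)$ is the dimension of the representation of $U(L)$ with
highest weight $2\kappa$. Set $K=L+1$ and $\ell_j=j-2\kappa_j$. Weyl's
dimension formula and Kadell's integral \cite{kadell,forrester,olshanski}
state that, up to factors independent of $\kappa$,
\begin{equation}
  \dim(2\kappa)\propto\prod_{i<j}(\ell_j-\ell_i)\, ,\qquad
  |\langle D\chi_\kappa\rangle_L|^2\propto\prod_jG(\ell_j)\, ,\qquad
  G(\ell)=\Big[\Gamma\Big(1+\frac\ell2\Big)
  \Gamma\Big(1+\frac{K-\ell}2\Big)\Big]^{-2}.
\label{eq3-04}
\end{equation}

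The poles of the $\Gamma$-functions force $\kappa_2\le1$ and
$\kappa_{L-1}\ge-1$. The numbers $\ell_2,\dots,\ell_{L-1}$ therefore fill the
set $\{0,\dots,K\}$ apart from four vacancies, $h_1$, $h_1+1$, $h_2$ and
$h_2+1$, with $\delta h=h_2-h_1\ge2$. We call $\kappa$ {\it regular} if
$\kappa_1\ge1$ and $\kappa_L\le-1$. In that case $\ell_1=-l_1$ and
$\ell_L=K+l_2$, with $l_1$ and $l_2$ odd and positive.

The product of $\prod(\ell_j-\ell_i)$ and $\prod G(\ell_j)$ over a subset of
$\{0,\dots,K\}$ can be expressed through its vacancies $h$. Up to a factor
depending only on $K$, it equals their Vandermonde determinant times
$\prod_h[h!\,(K-h)!\,G(h)]^{-1}$. By the duplication formula, the $j$th pair
of vacancies contributes $\pi^24^{-K-1}(h_j+1)(K-h_j)$ to the last product. By
the reflection formula, each outer point $\ell$ supplies a further factor
$2^{K+2}\pi^{-2}\gamma(l)/\prod_h|\ell-h|$, where
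\begin{equation}
  \gamma(l)=\frac{\Gamma(\frac l2)\,\Gamma(\frac{K+l+1}2)}
  {2\,\Gamma(\frac{l+1}2)\,\Gamma(\frac{K+l+2}2)}\, .
\label{eq3-05}
\end{equation}
The overall constant is fixed by $\kappa=0$, which has the two vacancies $0$
and $K$ and the weight $\Pi_0=\langle D\rangle_L^2/\langle D^2\rangle_L$. For
regular $\kappa$ we obtain
\begin{equation}
  \Pi_\kappa=\frac{24\,(K+l_1+l_2)\,\delta h^2(\delta h^2-1)}
  {\pi^2K(K+1)(K+2)}\;
  \frac{\prod_{j=1}^2\gamma(l_j)(h_j+1)(K-h_j)}
  {\prod_h(h+l_1)(K-h+l_2)}\, .
\label{eq3-06}
\end{equation}

We assign to each regular $\kappa$ the lattice cell, of volume $64/K^4$,
centered at
\begin{equation}
  x_j=1-\frac{2h_j+1}K\, ,\qquad k_1=1+\frac{2l_1}K\, ,\qquad
  k_2=-1-\frac{2l_2}K\, .
\label{eq3-07}
\end{equation}
The product $\gamma(l)\sqrt{l(K+l)}$ is bounded, and tends to one as
$l\to\infty$. Comparing Eqs.~(\ref{eq3-06}) and (\ref{eq2-08}), we see that
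$\Pi_\kappa/\mu(\text{cell})\to2$ as $L\to\infty$ at every point with
$x_1>x_2$. By Fatou's lemma and the symmetry $x_1\leftrightarrow x_2$, the
measure $\mu$ is finite. The ratio $\Pi_\kappa/\mu(\text{cell})$ is also
uniformly bounded, because each factor in Eq.~(\ref{eq3-06}) is within a
constant multiple of its continuous counterpart on the central part of the
cell.

The labels that are not regular have $\kappa_1\in\{0,-1\}$ or
$\kappa_L\in\{0,1\}$. By Eq.~(\ref{eq3-04}), a weight with $\kappa_1=0$ is at
most $12(K+1)/K$ times the weight obtained by raising $\kappa_1$ to 1. For
large $K$, a weight with $\kappa_1=-1$ is smaller than that obtained by
raising $\kappa_1$ to 0. The same holds at the other end of $\kappa$. The
total weight of these labels is thus bounded by a constant times the measure
of the cells with $l_1=1$ or $l_2=1$, and tends to zero. It follows that $\mu$
has total mass one.

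It remains to find the limit of $\chi_\kappa$. The positive and negative parts
of a regular $\kappa$ are hooks, each made of one row and one column. Suppose
that the row lengths grow as $u_\pm L$ and the column lengths as $v_\pm L$.
Theorem~1.1 of Okounkov and Olshanski \cite{okounkov}, with Jack parameter
$1/2$, then states that
\begin{equation}
  \chi_\kappa(\zeta_1,\dots,\zeta_n,1,\dots,1)\to\prod_{j=1}^n\prod_\pm
  \frac{1+v_\pm(\zeta_j^{\pm1}-1)}{[1-2u_\pm(\zeta_j^{\pm1}-1)]^{1/2}}
\label{eq3-08}
\end{equation}
for $|\zeta_j|=1$. In our case $u_+=(k_1-1)/4$, $u_-=-(k_2+1)/4$,
$v_+=(1-x_1)/2$ and $v_-=(1+x_2)/2$. At $\zeta_j=e^{-2i\phi_j}$ the $j$th
factor equals
\begin{equation}
  \frac{(\cos\phi_j+ix_1\sin\phi_j)(\cos\phi_j+ix_2\sin\phi_j)}
  {\sqrt{(\cos\phi_j+ik_1\sin\phi_j)(\cos\phi_j+ik_2\sin\phi_j)}}\, .
\label{eq3-09}
\end{equation}
Bounded convergence in Eq.~(\ref{eq3-03}) gives Eq.~(\ref{eq3-02}), which
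completes the proof.

\section{Limiting cases}

We now evaluate Eqs.~(\ref{eq2-21}) and (\ref{eq2-22}) at small and at large
$\tau$. This provides explicit expressions for the plateau, and tests the
formulas against known results. We use the usual asymptotic methods and do not
give remainder bounds.

As $\tau\to0$ the function $f$ tends to the constant $g_1^2+g_2^2$, and
$(1-q)/\tau\to x=1/g_1^2$. According to Eq.~(\ref{eq2-21}), the variable $x$
has the density
\begin{equation}
  \frac1{6x^2}\Big(1+\frac1x\Big)e^{-1/2x}\, .
\label{eq4-01}
\end{equation}
This is the GOE distribution of the fidelity susceptibility
\cite{poli,sierant}. Its normalization, which we have not imposed, comes out
correctly. The mean of $x$ diverges, so Eq.~(\ref{eq4-01}) alone cannot fix
the term of order $\tau$ in $\I$.

To find this term we need the second moments of $\mu$. Let
$m_r=x_1^r+x_2^r-(k_1^r+k_2^r)/2$. An elementary integration gives
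$C_1(\phi)=\cos\phi+O(|\phi|^3)$, so Eq.~(\ref{eq3-02}) implies
$\int m_2\,d\mu=\int m_1^2\,d\mu$. With all $\phi_j=y/n$ and $n\to\infty$, the
same equation shows that $|y|\,\C[e^{iyz}]$ is proportional to the GOE
two-level function, $R_2=\frac\pi6|y|(1-y^2/10+\dots)$ \cite{mehta}. Both
moments therefore equal $1/5$, and for slowly varying $f$
\begin{equation}
  \C[f]\simeq|f(0)|\left[1+\frac{f''(0)}{10f(0)}\right].
\label{eq4-02}
\end{equation}
In terms of $u=g_1^2$, Eq.~(\ref{eq2-22}) reads
\begin{equation}
  \I=\frac16\int_0^\infty\!du\,\frac{u\,e^{-u/2}}{u+\tau}\,
  \langle\C[f]\rangle_{g_0,g_2,g_3}\, ,\qquad
  f(0)=e^{-\tau/2}\Big(u+g_2^2-\frac{\tau g_3^2}u\Big).
\label{eq4-03}
\end{equation}

There are three contributions through order $\tau$. Replacing $\C[f]$ by
$f(0)$ gives $1-\frac\tau2-\frac\tau3[1+\ln(2/\tau)-\gamma_E]$, where
$\gamma_E$ is Euler's constant. In the region $u\sim1$ the mean of $f''(0)$ is
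$-\tau(u+3)$, which adds $-\tau/6$. In the region $u=\tau v$ with $v\sim1$ the
value $f(0)$ can be negative, and the difference $|f(0)|-f(0)$ adds
\begin{equation}
  \frac\tau3\int_0^\infty\frac{dv}{1+v}\,
  \big\langle\max(g_3^2-vg_2^2,0)\big\rangle_g=\frac\tau3\,(4\ln2-1)\, .
\label{eq4-04}
\end{equation}
The sum is
\begin{equation}
  \I(\tau)\simeq1-\frac\tau3\Big(\ln\frac1{8\tau}+4-\gamma_E\Big),
  \qquad\tau\ll1\, .
\label{eq4-05}
\end{equation}

For $\tau\gg1$ the factor $e^{\tau(z^2-1)/2}$ confines the integral
(\ref{eq2-08}) to the corners of its domain. The dominant corners are
$k_1=x_1=1$, $k_2=x_2=-1$ and its image under $x_1\leftrightarrow x_2$. Those
with $x_1=x_2$ are smaller by a factor $\tau^{-4}$. We put $k_1=1+u$,
$x_1=1-v$, $k_2=-1-u'$ and $x_2=-1+v'$. To first relative order, and counting
both corners,
\begin{equation}
  d\mu\simeq\frac3{\pi^2}\,d\mu_0(u,v)\,d\mu_0(u',v')\, ,\qquad
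  d\mu_0=\Big[1-\frac32\Big(v+\frac u2\Big)\Big]
  \frac{v\,du\,dv}{\sqrt u\,(u+v)^2}\, .
\label{eq4-06}
\end{equation}
Let $\Sigma=f'(1)/f(1)$. Since $(\ln f)''=\tau+O(1)$ near $z=1$, the unprimed
integral is
\begin{equation}
  \int d\mu_0\,e^{-\Sigma(v+u/2)}
  \Big[1+\frac\tau2\Big(v^2-\frac{u^2}2\Big)\Big]
  \simeq\sqrt{\frac{2\pi}\Sigma}
  \Big(1-\frac3{4\Sigma}+\frac\tau{4\Sigma^2}\Big).
\label{eq4-07}
\end{equation}
The primed integral is its complex conjugate, so that
\begin{equation}
  \C[f]\simeq\frac{6|f(1)|}{\pi|\Sigma|}\left[1+\operatorname{Re}
  \Big(\frac\tau{2\Sigma^2}-\frac3{2\Sigma}\Big)\right].
\label{eq4-08}
\end{equation}

With $\zeta=\sqrt\tau-i\nu$ we have $|f(1)|=|\zeta^2+g_1^2+g_2^2+g_3^2|$ and
$\Sigma\simeq\sqrt\tau\,(\zeta+ig_0+2/\zeta)$. We set $g_1=r\cos\psi$ and
$g_3=r\sin\psi$, expand in $1/\tau$, and average over $g_0$ and $g_2$. For a
positive integer $p$, Eq.~(\ref{eq2-21}) becomes
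\begin{align}
  J[q^p]&\simeq\sqrt{\frac2\pi}\,\tau^{1-p}\left\langle r^{2p-1}\cos^{2p-2}\psi
  \left\{1+\frac{\cos^2\psi}{2\tau}
  \left[r^2(1-2p+3\cos^2\psi)-5\cos^2\psi\right]\right\}\right\rangle_g
  \nonumber\\
  &=\frac{(2p-1)!!\,(2p-3)!!}{(2p-2)!!\;\tau^{p-1}}
  \left[1-\frac{(4p^2-1)(p-1)}{2(p+1)\,\tau}\right].
\label{eq4-09}
\end{align}
At $p=1$ the leading term is one and the correction vanishes, as the
completeness relation $\sum_\beta q_\beta=1$ demands. This is a second check,
and it tests the constant in Eq.~(\ref{eq2-08}). At $p=2$ we find
\begin{equation}
  \I(\tau)\simeq\frac3{2\tau}-\frac{15}{4\tau^2}\, ,\qquad\tau\gg1\, .
\label{eq4-10}
\end{equation}
The first term, $3\Delta/\pi\GR$, is the golden-rule estimate for
Porter--Thomas overlaps under a Lorentzian envelope (cf.\
Ref.~\cite{weinstein}). The second term lies beyond that estimate. It shows
that the estimate is approached slowly: the relative correction is still about
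ten percent at $\tau=25$, where $\GR\approx16\Delta$.

\section{Concluding remarks}

We have determined how the LE plateau of a chaotic system with time-reversal
symmetry depends on the perturbation strength. For a wave packet in a billiard
the plateau is $M_{\mathrm{sc}}[1+\I(\tau)]$, with $\I$ given by
Eq.~(\ref{eq2-22}). It passes from $2M_{\mathrm{sc}}$ to $M_{\mathrm{sc}}$ as
the golden-rule width grows through the level spacing. The semiclassical
result of Ref.~\cite{gg} is thus the value in the window
$\Delta\ll\GR\ll\sigma_E$. The susceptibility distribution of
Refs.~\cite{poli,sierant} and the golden-rule estimate are the two ends of the
single density (\ref{eq2-18}).

The parameter $\tau$ can be estimated from the geometry. Let the boundary be
displaced normally by $\varepsilon(l)$, where $l$ is the arc length. We assume
that $\varepsilon$ has zero mean, is small compared with $\lambda$, and varies
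slowly on the scale of $\lambda$. A bounce at the angle of incidence
$\vartheta$ changes the phase by $4\pi\varepsilon\cos\vartheta/\lambda$.
Bounces on an element $dl$ occur at the rate $p_0\,dl/\pi mA$, and the mean of
$\cos^2\vartheta$ is $2/3$. The phase variance accumulated per unit time is
$\GR/\hbar$. If correlations between bounces are neglected,
Eq.~(\ref{eq2-04}) gives
\begin{equation}
  \tau\approx\frac{16\pi^2}{3\lambda^3}\oint\varepsilon^2\,dl\, .
\label{eq5-01}
\end{equation}
For a deformation spread over many wavelengths the crossover therefore takes
place at displacements far below one wavelength.

Equations~(\ref{eq2-15}), (\ref{eq2-18}) and (\ref{eq2-22}) are exact
statements about the Lorentzian ensemble with a GOE perturbation. Their use
for other ensembles of the orthogonal class, and for billiards, relies on
universality, which we have assumed and have not tested numerically. Deep
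local deformations of the boundary are not described by a Gaussian $V$.
However, Eq.~(\ref{eq2-07}) holds for arbitrary matrices $B_1$ and $B_2$, and
so offers a starting point for that problem as well.

\end{document}
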